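\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{MainThm}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Fact}[Thm]{Fact}

\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\bB}{\mathbf B}
\newcommand{\bU}{\mathbf U}

\begin{document}

\title{Which Reals Come out of Nowhere?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study countable support iterations of proper forcings that add no reals.
Such an iteration can add a generic for the $\alpha$-fold iteration of Sacks
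forcing, and the least length needed is $\omega\cdot\alpha$. Among the forcings
given by definable $\sigma$-ideals generated by closed sets, Sacks forcing is
the only one whose generic can appear, at any stage.
\end{abstract}

\maketitle

\section{Introduction}

A countable support iteration inherits many properties from its iterands,
among them properness and the Sacks property. It does not inherit the property
NNR of adding no new reals. Call a countable support iteration an \emph{NNR
iteration} if each iterand is forced to be proper and NNR. Jensen showed that a
real can nevertheless appear in the limit, see \cite{DJ} and \cite[V]{Sh}.
Answering a question of Eisworth, Kellner and Shelah \cite{KS} identified such
a real:
\begin{quote}
Some NNR iteration of length $\omega$ is equivalent to $S*P'$, where $S$ is
Sacks forcing and $P'$ adds no $\omega$-sequences of ordinals.
\end{quote}
They also raised the general question of which reals NNR iterations can add. We
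extend their theorem to all iterations of Sacks forcing, and we prove a
converse. Let $S_\alpha$ be the countable support iteration of $S$ of length
$\alpha$.

\begin{MainThm}\label{thm:pos}
For every ordinal $\alpha$, some NNR iteration of length $\omega\cdot\alpha$ is
equivalent to $S_\alpha*P'$, where $P'$ adds no $\omega$-sequences of ordinals.
No shorter NNR iteration adds an $S_\alpha$-generic over $V$.
\end{MainThm}

In particular, the reals of the Sacks model are exactly the reals of an NNR
iteration. The lower bound comes from a more general result:

\begin{MainThm}\label{thm:deg}
Consider a countable support iteration of proper forcings with the Sacks
property. Assume that the real $z$ first appears at the limit stage $\delta$.
Then every real of $V[G_\delta]$ is the image of $z$ under a partial continuous
function coded in $V$.
\end{MainThm}

So after any NNR iteration the $V$-degrees of reals are well-ordered. For
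example, no NNR iteration adds a generic for $S\times S$.

For the converse, call a proper $\sigma$-ideal $I$ on $2^\omega$ \emph{tame} if
it contains the singletons, is $\sigma$-generated by closed sets, and its
closed members form a coanalytic subset of the hyperspace $K(2^\omega)$. A set
is \emph{positive} if it is not in $I$, and $P_I$ is the forcing with positive
Borel sets.

\begin{MainThm}\label{thm:only}
Let $V[G]$ be an extension by an NNR iteration of any length. Let $W$ be a
model of ZFC with $V\subseteq W\subseteq V[G]$, and let $I$ be a tame ideal in
$W$. If $x\in V[G]$ is $P_I$-generic over $W$, then $x$ is a Sacks real over
$W$. In fact, $x$ lies in a perfect set coded in $W$ whose Borel subsets are in
$I$ exactly when they are countable.
\end{MainThm}

Together, Theorems~\ref{thm:pos} and~\ref{thm:only} settle the question for
tame ideals:
\begin{quote}
Some NNR iteration adds a $P_I$-generic over $V$ if and only if, on some
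perfect set, the Borel sets in $I$ are just the countable ones.
\end{quote}
As $W$ is arbitrary, the generic for an iteration of such forcings can appear
only if each of its reals is a Sacks real over the previous ones.

Cohen and Miller forcing are given by tame ideals. So are the finite splitting
lim sup tree forcings, whose conditions are the subtrees of a fixed finitely
branching tree along whose branches the norms of the successor sets are
unbounded.\footnote{We assume that the norms are monotone and vanish on
singletons. The ideal is generated by the bodies of the trees with bounded
norms. By \cite{So}, a positive Borel set contains a positive $G_\delta$ set,
and then a fusion argument shows that it contains the body of a condition. So
the positive closed sets form an analytic family.} If the norms of two-element
sets are bounded, then no NNR iteration adds a generic for such a forcing. The
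introduction of \cite{KS} announces that many other lim sup generics do appear,
some of them only at stages like $\omega^2$. We know of no published proof, and
the forcings are not specified there. Theorem~\ref{thm:only} excludes this for
tame ideals, over $V$ and over every intermediate model, unless the generic is
itself a Sacks real.

Kellner and Shelah leave open whether their quotient $P'$ is proper. In
Section~\ref{sec:quot} we show that under CH it is not. We do not know whether
Theorem~\ref{thm:only} extends to definable ideals that are not generated by
closed sets.

Our construction is a simplified form of the one in \cite{KS}: the ladder
uniformizations, the generic coding and the shift from one coordinate to later
ones are taken from there. For iterations of Sacks forcing itself,
Theorem~\ref{thm:deg} is classical, see \cite{Mi,Ka}. The game in
Section~\ref{sec:boxes} is adapted from Zapletal's work on products
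\cite[Section~5.2]{Za}, and Lemma~\ref{lem:ramsey} uses the combinatorial
forcing of Galvin and Prikry \cite{GP}.

\subsection*{Conventions}
Stronger conditions are smaller, $\chi$ is a large regular cardinal, and
$N\prec H(\chi)$ is always countable and contains the objects under discussion.
A forcing has the Sacks property if for each $f\in\omega^\omega$ in the
extension there is an old $\sigma$ with $f(m)\in\sigma(m)$ and
$|\sigma(m)|\le m+1$. For proper forcings, the same then holds for all
$f:\omega\to V$. The Sacks property implies $\omega^\omega$-bounding, and that
the old reals are not meager \cite{BJ}.

We use the standard facts about countable support iterations of proper forcings
\cite{Ab,Sh}. They preserve the Sacks property \cite{Sh,GK}. No real first
appears at a stage of uncountable cofinality. At a limit stage, a condition is
in the generic filter if all its proper restrictions are. We write
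$P_\delta/G_\beta$ for $\{p\in P_\delta:p\rest\beta\in G_\beta\}$. The usual
proof that properness is preserved also gives the following.

\begin{Fact}\label{fact:steer}
Let $0=\delta_0<\delta_1<\cdots$ be cofinal in $\delta$, and let
$p_0\in N\cap P_\delta$. Suppose that we pick in $V[G_{\delta_n}]$ some
$p_{n+1}\le p_n$ in $N\cap P_\delta/G_{\delta_n}$, whenever $G_{\delta_n}$ is
$N$-generic and contains $p_n\rest\delta_n$. Then some $q\in P_\delta$ forces
that all $p_n$ are defined and belong to $G_\delta$.
\end{Fact}

Indeed, choose $N$-generic $q_n\in P_{\delta_n}$ such that
$q_{n+1}\rest\delta_n=q_n$ and $q_{n+1}$ forces
$p_{n+1}\rest\delta_{n+1}\in G_{\delta_{n+1}}$, and take their union. The rule
for picking $p_{n+1}$ need not be in $N$.

\section{One Sacks real}\label{sec:one}

In this section we define an NNR iteration of length $\omega$, which will be
the building block for Theorem~\ref{thm:pos}.

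For each limit ordinal $0<\delta<\omega_1$, fix a cofinal set
$C_\delta\subseteq\delta$ of order type $\omega$. For a perfect tree $T$, let
$e_T:2^\omega\to[T]$ be the homeomorphism that uses $y(i)$ to choose the
direction at the $i$-th splitting node. Note that $e_T(y)(k)$ depends only on
$y\rest(k+1)$.

\begin{Def}
Let $c$ map the countable limit ordinals to $2$. The forcing $Q(c)$ consists of
the $t\in2^{<\omega_1}$ such that, for each limit $\delta\le|t|$, we have
$t(\xi)=c(\delta)$ for almost all $\xi\in C_\delta$. It is ordered by
extension.
\end{Def}

Below, $M$ is a countable transitive model of enough of ZFC, with
$\delta=\omega_1^M$ and $(C_\xi)_{\xi<\delta}\in M$.

\begin{Lem}\label{lem:unif}
\begin{enumerate}
\item If $t\in Q(c)$, $|t|\le\gamma<\omega_1$, and $u$ is a finite partial
function from $[|t|,\gamma)$ to $2$, then some condition of length $\gamma$
extends $t\cup u$.
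\item If $c\in M$, $t\in Q(c)^M$ and $i\in2$, then some $M$-generic
$\eta\in2^\delta$ extends $t$ and has the value $i$ at almost all points of
$C_\delta$.
\item $Q(c)$ is proper and NNR.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Remove finitely many points from each $C_\xi$ with $|t|<\xi\le\gamma$, so
that these countably many sets become disjoint from each other, from $|t|$ and
from the domain of $u$. Use the value $c(\xi)$ on what remains of $C_\xi$.

(2) Let $D\in M$ be dense. By (1) and a closure argument in $M$, there is
$\gamma\in(|t|,\delta)$ such that, for every finite partial function $u$ from
$[|t|,\gamma)$ to $2$, some $t'\in D$ of length less than $\gamma$ extends
$t\cup u$. Apply this to the function with value $i$ on the finite set
$C_\delta\cap[|t|,\gamma)$. Then repeat with $t'$ and the next dense set.

(3) Apply (2) to the transitive collapse of $N\prec H(\chi)$, with
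$i=c(\delta)$. Then $\eta$ is a condition below an $N$-generic filter.
\end{proof}

Enumerate $\omega\times\omega$ as $(n_i,m_i)_{i\ge1}$, with $n_i<i$.

\begin{Def}
The \emph{block} $R$ is the countable support limit of
$R_k=\tilde P*Q_0*\dots*Q_{k-1}$. Here $\tilde P$ adds a sequence
$(T_\xi)_{\xi<\omega_1}$ of perfect trees by countable initial segments, and
$Q_k=Q(c_k)$ adds $\eta_k\in2^{\omega_1}$, where
\[
c_k(\delta)=e_{T_\delta}(y_\delta)(k),\qquad y_\delta(0)=0,\qquad
y_\delta(i)=\eta_{n_i}(\delta+m_i)\quad(i\ge1).
\]
Let $r\in2^\omega$ code $(\eta_n\rest\omega)_{n<\omega}$, and set
$s=e_{T_0}(r)$.
\end{Def}

This makes sense, since $c_k$ depends only on the trees and on the $\eta_n$
with $n<k$. So $R$ is an NNR iteration. We write $G_k$ and $p\rest k$ for the
restrictions to $R_k$.

\begin{Lem}\label{lem:new}
It is forced that $s\notin V[G_k]$ for all $k$.
\end{Lem}

\begin{proof}
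For a limit $\delta$, the sequences $\eta_n\rest\delta$ determine
$(c_n(\delta))_{n<\omega}=e_{T_\delta}(y_\delta)$. Given $T_\delta$, they
therefore determine $y_\delta$, and so all $\eta_n\rest(\delta+\omega)$. By
recursion, $s$ and the trees determine all $\eta_n$. But
$\eta_k\notin V[G_k]$.
\end{proof}

Now assume also that $M$ satisfies the last two lemmas.

\begin{Def}
A \emph{fan} for $M$ through $p\in R^M$ consists of $g_\sigma$ and
$p_\sigma\in R^M$ for $\sigma\in2^{<\omega}$, with $p_\emptyset=p$, such that
for all $\sigma\in2^k$ and $i\in2$:
\begin{itemize}
\item $g_\sigma\subseteq R_k^M$ is $M$-generic and contains $p_\sigma\rest k$.
\item $g_{\sigma i}$ extends $g_\sigma$ by a $Q_k$-generic sequence
$\eta_{\sigma i}\in2^\delta$ that has the value $i$ at almost all points of
$C_\delta$.
\item $p_{\sigma0},p_{\sigma1}\le p_\sigma$ force incompatible initial segments
of $s$.
\item For each $z\in2^\omega$, the filter $H^z$ generated by the
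$p_{z\rest l}$ is $M$-generic.
\end{itemize}
The \emph{value} of $H^z$ is the real $v(z)$ that it assigns to $s$.
\end{Def}

The map $v$ is continuous and injective, so the values form a perfect set.

\begin{Lem}\label{lem:fan}
There is a fan for $M$ through every $p\in R^M$.
\end{Lem}

\begin{proof}
Start with any $M$-generic $g_\emptyset$ containing $p\rest0$. Given $g_\sigma$
and $p_\sigma$, use Lemma~\ref{lem:new} to pick
$p_{\sigma0},p_{\sigma1}\le p_\sigma$ in $R^M/g_\sigma$ that force incompatible
initial segments of $s$. We can take them in the $k$-th open dense set of $M$.
Then apply Lemma~\ref{lem:unif}(2) to $M[g_\sigma]$, the condition
$p_{\sigma i}(k)$ and the value $i$.
\end{proof}

\begin{Lem}\label{lem:real}
Let $M$ be the transitive collapse of $N\prec H(\chi)$. Fix a fan for $M$ and a
perfect set $K$ of its values. Then some $q\in R$ forces that $s\in K$, and
that $G\cap N$ collapses to the filter $H^z$ with value $s$.
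\end{Lem}

\begin{proof}
We suppress the collapsing map. Let $[T]=v^{-1}[K]$. The $\tilde P$-part of $q$
is the sequence $\bigcup g_\emptyset$, which has length $\delta$, followed by
$T$. It forces $T_\delta=T$. Let $z$ be the name for
$(c_k(\delta))_{k<\omega}$. So $z\in[T]$, and $z\rest(k+1)$ is an $R_k$-name.
Let $q(k)$ be the name for $\eta_{z\rest(k+1)}$.

We check by induction that $q\rest k$ is a condition forcing
$G_k\cap N=g_{z\rest k}$. Assume this for $k$. Then $M[g_{z\rest k}]$ computes
$c_k\rest\delta$ correctly, so $q(k)$ meets the requirements of $Q_k$ below
$\delta$. At $\delta$ it has the eventual value $z(k)=c_k(\delta)$. So $q(k)$
is a condition, and it forces $G_{k+1}\cap N=g_{z\rest(k+1)}$.

For all $k$ and $l$ we have $p_{z\rest l}\rest k\in g_{z\rest k}$. Hence $q$
forces $H^z\subseteq G$, and so $G\cap N=H^z$ and $s=v(z)\in K$.
\end{proof}

This already shows that $s$ is a Sacks real, as $K$ can be taken from any dense
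subset of $S$.

\section{Many Sacks reals}\label{sec:many}

We now prove the first part of Theorem~\ref{thm:pos}. Iterate $\alpha$ blocks
with countable support. This is an NNR iteration of length $\omega\cdot\alpha$.
In this section, $P^\beta$ and $G^\beta$ denote the forcing and the generic
filter for the first $\beta$ blocks, and $p\rest\beta$ is the restriction to
them. Let $s_\beta$ be the real $s$ of block $\beta$. Define recursively
\[
F_\beta=\{T\in S_\beta:\ (\forall\xi<\beta)\ s_\xi\in[T(\xi)]\},
\]
where the name $T(\xi)$ is evaluated by $F_\xi$. We show by induction on
$\alpha$:
\begin{equation}\label{eq:ind}
\text{$F_\alpha$ is $S_\alpha$-generic over $V$, and
$\mathrm{Ord}^\omega\cap V[G^\alpha]\subseteq V[F_\alpha]$.}
\end{equation}

Fix $N\prec H(\chi)$. For an $N$-generic filter $H$ on $N\cap P^\beta$, let
$M[H]$ be the corresponding extension of the transitive collapse of $N$.

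\begin{Def}
Let $\gamma\le\alpha$ be in $N$. A \emph{plan} up to $\gamma$ consists of a
condition $T\in S_\gamma$ with support in $N$, of $S_\beta$-names $H_\beta$ for
$\beta\in N\cap(\gamma+1)$, and of $S_\beta$-names for fans for
$\beta\in N\cap\gamma$, such that $T$ forces:
\begin{itemize}
\item The $H_\beta$ are $N$-generic filters on $N\cap P^\beta$ and extend each
other.
\item The fan at $\beta$ is a fan for $M[H_\beta]$, and $[T(\beta)]$ is its set
of values.
\item $H_{\beta+1}$ extends $H_\beta$ by the filter of this fan whose value is
the $\beta$-th Sacks real.
\end{itemize}
\end{Def}

\begin{Lem}\label{lem:plan}
Let $\beta\le\gamma\le\alpha$ be in $N$. Fix a plan up to $\beta$ and an
$S_\beta$-name $p$, such that the plan forces $p\in N\cap P^\gamma$ and
$p\rest\beta\in H_\beta$. Then the plan can be continued up to $\gamma$ so that
it forces $p\in H_\gamma$.
\end{Lem}

\begin{proof}
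We use induction on $\gamma>\beta$. If $\gamma=\xi+1$, continue up to $\xi$
with $p\rest\xi$. Then choose a fan through the last block of $p$, by
Lemma~\ref{lem:fan}.

If $\gamma$ is a limit, let $\beta=\beta_0<\beta_1<\cdots$ be cofinal in
$N\cap\gamma$, and let $D_n$ list the dense subsets of $P^\gamma$ in $N$. Set
$p_0=p$. Given the plan up to $\beta_n$ with $p_n\rest\beta_n\in H_{\beta_n}$,
choose an $S_{\beta_n}$-name $p_{n+1}\le p_n$ for an element of $D_n\cap N$
with $p_{n+1}\rest\beta_n\in H_{\beta_n}$. Continue the plan up to
$\beta_{n+1}$ with $p_{n+1}\rest\beta_{n+1}$. Finally, let $H_\gamma$ be
generated by the $p_n$. It is $N$-generic. Its restriction to $\beta_n$ is
contained in $H_{\beta_n}$, and hence equal to it.
\end{proof}

\begin{proof}[Proof of \eqref{eq:ind}]
Let $p\in N\cap P^\alpha$. Take a plan up to $\alpha$ that forces
$p\in H_\alpha$, and let $T$ be its condition. Fix any $T'\le T$. We define
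$q\in P^\alpha$ block by block, so that for $\beta<\alpha$:
\begin{equation}\label{eq:q}
\text{$q\rest\beta$ forces $T'\rest\beta\in F_\beta$, and also
$G^\beta\cap N=H_\beta$ if $\beta\in N$.}
\end{equation}
Here $S_\beta$-names are evaluated by $F_\beta$, which is generic by induction.

If $\beta\in N$, then $N[G^\beta]$ collapses to $M[H_\beta]$. We get block
$\beta$ of $q$ from Lemma~\ref{lem:real}, applied in $V[G^\beta]$ to the fan at
$\beta$ and to $K=[T'(\beta)]$. If $\beta\notin N$ is in the support of $T'$,
block $\beta$ of $q$ just sets its tree $T_0$ equal to $T'(\beta)$. The other
blocks are trivial. This takes care of successor steps in \eqref{eq:q}. At a
limit $\beta\in N$, each member of $H_\beta$ has its support in $N$, and its
restrictions to all $\xi\in N\cap\beta$ are in $G^\xi$. So
$H_\beta\subseteq G^\beta$, and equality in \eqref{eq:q} follows from
genericity. The same arguments show that $q$ forces $T'\in F_\alpha$ and
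$p\in G^\alpha$.

Since $p$ was arbitrary and $T'$ can be taken from any dense set, $F_\alpha$
meets all dense sets of $V$. It is upward closed. It is also directed: for each
$U\in S_\alpha$, densely many $U'$ either extend $U$ or have a restriction
$U'\rest\xi$ forcing $[U'(\xi)]\cap[U(\xi)]=\emptyset$, and the second case is
impossible if $U,U'\in F_\alpha$. So $F_\alpha$ is generic. Now $H_\alpha$ can
be evaluated too, and $q$ forces $G^\alpha\cap N=H_\alpha\in V[F_\alpha]$. Thus
every name in $N$ for an $\omega$-sequence of ordinals is evaluated in
$V[F_\alpha]$.
\end{proof}

Every $T\in S_\alpha$ is forced into $F_\alpha$ by some condition: set the tree
$T_0$ of block $\beta$ equal to $T(\beta)$, for $\beta$ in the support of $T$.
So $T\mapsto\|T\in F_\alpha\|$ is a complete embedding of $S_\alpha$ into the
completion of $P^\alpha$. By \eqref{eq:ind}, the quotient adds no
$\omega$-sequences of ordinals.

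\section{One degree for each limit stage}\label{sec:deg}

In this section we prove Theorem~\ref{thm:deg}, and use it to finish the proof
of Theorem~\ref{thm:pos}.

\begin{Lem}\label{lem:sacks}
Let $P$ be proper and have the Sacks property.
\begin{enumerate}
\item For every perfect tree $T\subseteq2^{<\omega}$ in $V[G]$, there is an
antichain $A\subseteq2^{<\omega}$ in $V$ such that $A\cap T$ is infinite.
\item For $N\prec H(\chi)$ there is $\Phi:N\to N$ in $V$, depending only on
$N$, with the following property. If $G$ is $N$-generic and $h\in N[G]$ is a
countably infinite function with $h\subseteq V$, then $\Phi$ and $h$ agree
somewhere.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Fix $y\in[T]$. There is $l\in\omega^\omega\cap V$ such that $T$ has more
than $m+1$ nodes of length $l(m)$ extending $y\rest m$, for all $m$. Choose
$\sigma\in V$ with $|\sigma(m)|\le m+1$ and $y\rest l(m)\in\sigma(m)$. The
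closed set $Y=\{w:(\forall m)\,w\rest l(m)\in\sigma(m)\}$ contains $y$, and $y$
is a limit of points of $[T]\setminus Y$. Let $A$ be the set of minimal nodes
that have no extension in $Y$.

(2) List the $\sigma\in N$ such that each $\sigma(m)$ consists of at most $m+1$
functions of size $2m+2$. We build $\Phi$ by finite approximations. When we
treat $\sigma$, let $m$ be the size of the current approximation. There are
enough unused arguments to make $\Phi$ agree somewhere with each member of
$\sigma(m)$. At the end, fill in the remaining values arbitrarily.

Given $h$, choose in $N[G]$ a sequence of subfunctions $h_m\subseteq h$ of size
$2m+2$. By the Sacks property and elementarity, some $\sigma\in N[G]\cap V=N$
from our list has $h_m\in\sigma(m)$ for all $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Let $p_0$ force that $z\in2^\omega$ first appears at $\delta$, and let $x$ be a
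$P_\delta$-name for an element of $2^\omega$. Let
$0=\delta_0<\delta_1<\cdots$ be cofinal in $\delta$. For $p\le p_0$ in
$P_\delta/G_{\delta_n}$, let $T_n(p)\in V[G_{\delta_n}]$ be the tree of those
$u$ such that some extension of $p$ in this quotient forces $u\subseteq z$.
This tree is perfect. Fix $N$ and $\Phi$ as in Lemma~\ref{lem:sacks}, and an
antichain $A_0\in N$ whose intersection with $T_0(p_0)$ is infinite.

We use Fact~\ref{fact:steer}, and along with $p_n$ we choose an antichain
$A_n\in N$ such that $A_n\cap T_n(p_n)$ is infinite. Work in
$V[G_{\delta_n}]$. For each $u\in A_n\cap T_n(p_n)$, choose $r_u\le p_n$ in the
quotient that forces $u\subseteq z$ and decides $x(n)$ to be some
$\varepsilon_u$. By Lemma~\ref{lem:sacks}(1), we can strengthen
$r_u\rest\delta_{n+1}$ so that, for a specific antichain $A^u\in V$, it forces
that $A^u\cap T_{n+1}(r_u)$ is infinite. (The strengthening does not affect
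this tree.) These choices can be made in $N[G_{\delta_n}]$. So there is a $u$
with
\[
\Phi(A_n,u)=(A^u,\varepsilon_u).
\]
Set $p_{n+1}=r_u$ and $A_{n+1}=A^u$.

Some condition forces that all $p_n$ are in $G_\delta$. It forces that $x$ is
computed from $z$ as follows: given $A_n$, find the unique $u\in A_n$ with
$u\subseteq z$; then $\Phi(A_n,u)=(A_{n+1},x(n))$. This procedure is continuous
on its domain and is coded in $V$. As $p_0$ can be taken below any condition
forcing the hypothesis, the theorem follows.
\end{proof}

In an NNR iteration, let $\lambda(y)$ be the stage at which the real $y$ first
appears. For $y\notin V$ it is a limit of cofinality $\omega$. So we get:
\begin{equation}\label{eq:deg}
y\in V[z]\quad\text{if and only if}\quad\lambda(y)\le\lambda(z).
\end{equation}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:pos}]
Assume that an NNR iteration adds an $S_\alpha$-generic sequence
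$(s_\beta)_{\beta<\alpha}$. By \eqref{eq:deg}, the $\lambda(s_\beta)$ are
strictly increasing nonzero limit ordinals. We show by induction that
$\lambda(s_\beta)\ge\omega\cdot(\beta+1)$, which suffices. The only case to
exclude is that $\beta$ is a limit and $\lambda(s_\beta)=\omega\cdot\beta$.
Then $\beta$ has cofinality $\omega$. Some real
$y\in V[(s_\xi)_{\xi<\beta}]$ codes a cofinal subsequence of
$(s_\xi)_{\xi<\beta}$, so $\lambda(y)\ge\omega\cdot\beta$. This gives
$s_\beta\in V[y]$, contradicting genericity.
\end{proof}

\section{Boxes of positive sets}\label{sec:boxes}

This section does not mention iterations. We work in $W$ with a tame ideal $I$,
and we fix a positive Borel set $B_0$ below which $P_I$ has the Sacks property.
We use the following, see \cite[Sections 2.3, 3.3 and 4.1]{Za}.

\begin{Fact}\label{fact:PI}
$P_I$ is proper, and every real in the extension is the image of the generic
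real under an old Borel function. Since $P_I$ is $\omega^\omega$-bounding below
$B_0$, every Borel function from a positive Borel set $B\subseteq B_0$ to
$2^\omega$ is continuous on some positive compact subset of $B$.
\end{Fact}

In particular, any countably many Borel sets are relatively clopen in some
positive compact subset of $B$. Let $\cP$ be the family of nonempty compact
$K\subseteq B_0$ all of whose nonempty relatively open subsets are positive. It
is dense in $P_I$ below $B_0$, and its members are perfect.

Let the positive compact sets be the projection of the closed set
$\mathcal Z\subseteq K(2^\omega)\times\omega^\omega$. For
$w\in\omega^{<\omega}$, set
\[
\cA_w=\{E\in K(2^\omega):\ (\exists(C,b)\in\mathcal Z)\ C\subseteq E
\text{ and }w\subseteq b\}.
\]
These families are upward closed, $\cA_\emptyset$ consists of the positive
compact sets, and $\cA_w=\bigcup_j\cA_{w^\frown j}$.

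\begin{Lem}\label{lem:limit}
Let $b\in\omega^\omega$ and $E_n\in\cA_{b\rest n}$ for all $n$. If every
neighborhood of the compact set $L$ contains almost all $E_n$, then $L$ is
positive.
\end{Lem}

\begin{proof}
Take witnesses $(C_n,b_n)$. A subsequence of the $C_n$ converges to some
$C\subseteq L$, and then $(C,b)\in\mathcal Z$.
\end{proof}

For $K\in\cP$, the game $\Gamma(K)$ has $\omega$ rounds. In round $n$, player I
offers a set $X\subseteq K$ from $\cP$, and player II answers with a subset of
$X$ from $\cP$. This is repeated until I closes the round by playing a number
$b(n)$. Let $F_n$ be the union of the answers in round $n$. Closing is legal
only if $F_0\cap\dots\cap F_n\in\cA_{b\rest(n+1)}$. Player I wins if she closes
all rounds. In that case $\bigcap_nF_n$ is positive, by Lemma~\ref{lem:limit}.

\begin{Lem}\label{lem:game}
Player I has a winning strategy in $\Gamma(K)$.
\end{Lem}

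\begin{proof}
The payoff set is $G_\delta$, so the game is determined
\cite[Section~20]{Ke}. Let $\sigma$ be a strategy for II, let
$N\prec H(\chi)$ contain it, and set
$\mathcal C=\{X\in\cP\cap N:X\subseteq K\}$. Let $h\in N$ be a position at the
start of a round, and let $c\in\mathcal C^\omega$. Let $U(h,c)$ be the union of
the answers of $\sigma$ when I continues from $h$ with the offers
$c(0),c(1),\dots$.

Let $y\in K$ be $P_I$-generic over $W$ and over $N$. After any finite sequence
of offers from $\mathcal C$, the answers of $\sigma$ to all possible next
offers form a set in $N$ that is dense below $K$. So $y$ lies in the answer to
some next offer from $\mathcal C$. Therefore $\{c:y\in U(h,c)\}$ is open dense
for each $h$. The old reals are not meager in $W[y]$, so there is a sequence
$(c_h)_h$ in $W$ with $y\in\bigcap_hU(h,c_h)$. In particular this Borel set is
positive.

Choose a positive compact subset $K^*$ of it in which all members of
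$\mathcal C$ are relatively clopen, and choose $b$ with
$(K^*,b)\in\mathcal Z$. In round $n$, starting from position $h$, let I offer
$c_h(0),c_h(1),\dots$ until the answers cover $K^*$, and then play $b(n)$. By
compactness each round ends, and all positions are in $N$. So I defeats
$\sigma$.
\end{proof}

\begin{Def}
A \emph{box} is a finite nonempty family $\bB$ of pairwise disjoint members of
$\cP$. It is \emph{inside} $K$ if $\bigcup\bB\subseteq K$. We \emph{shrink} a
box by replacing each member with a subset from $\cP$. A family of boxes is
\emph{dense} in $K$ if it is closed under shrinking and every box inside $K$
can be shrunk into it. A \emph{transversal} of $\bB$ is a set consisting of one
point from each member. A box \emph{around} $a$ in $K$ is a box of relatively
clopen subsets of $K$ that has $a$ as a transversal.
\end{Def}

\begin{Lem}\label{lem:prod}
Let $\cD_j$ $(j<\omega)$ be dense in $K\in\cP$, and let $K_n\subseteq K$
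$(n<\omega)$ be in $\cP$. Then there are $K_n'\subseteq K_n$ in $\cP$ with the
following property. For each $j$, and each finite nonempty $u\subseteq\omega$
such that the $K_n$ $(n\in u)$ are pairwise disjoint, there are finitely many
boxes in $\cD_j$ such that every transversal of $\{K'_n:n\in u\}$ is a
transversal of one of them.
\end{Lem}

\begin{proof}
We act as player II in all the games $\Gamma(K_n)$, against winning strategies.
Suppose that an oracle answers each box submitted to it with a shrinking. Its
answers may depend on the past. We claim that we can play finitely many further
rounds in the games indexed by $u$, with finitely many questions, so that the
following holds. If, for each $n\in u$, the point $y_n$ lies in the sets $F$ of
all these rounds of game $n$, then $\{y_n:n\in u\}$ is a transversal of one of
the oracle's answers.

For $|u|=1$, play one round and pass the offers to the oracle. For larger $u$,
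play one round of the first game. Whenever a set $X$ is offered there, run the
procedure for the remaining games, simulating its oracle as follows. When it
submits $\bB$, submit $\{X\}\cup\bB$ to the true oracle and receive
$\{X'\}\cup\bB'$. Return $\bB'$ and replace $X$ by $X'$. When this procedure
has finished, answer in the first game with the current $X$. This proves the
claim: the point from the first game lies in one of our answers, and the
corresponding run of the procedure provides the required box.

Now treat the pairs $(u,j)$ one after the other, each with an oracle that
answers in $\cD_j$. Every game gets infinitely many rounds. Choose
$K_n'\in\cP$ inside the intersection of the sets $F$ of game $n$.
\end{proof}

The next lemma is the main result of this section.

\begin{Lem}\label{lem:mg}
Let $\cD_j$ $(j<\omega)$ be dense in $K\in\cP$. Then there is $K'\subseteq K$
in $\cP$ such that, for every finite nonempty $a\subseteq K'$ and every $j$,
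some box around $a$ in $K'$ belongs to $\cD_j$.
\end{Lem}

\begin{proof}
We define countable families $\cL_l\subseteq\cP$, starting with
$\cL_0=\{K\}$. For each $X\in\cL_l$ and each clopen set $U$ meeting $X$, choose
a member of $\cP$ inside $X\cap U$ of diameter at most $2^{-l}$. Apply
Lemma~\ref{lem:prod} to all these sets, and let $\cL_{l+1}$ be the result.

The Borel set $H=\bigcap_l\bigcup\cL_l$ is positive. Indeed, given closed sets
$Z_l\in I$, we can choose a decreasing sequence $X_l\in\cL_l$ with
$X_{l+1}\cap Z_l=\emptyset$, and $\bigcap_lX_l$ contains a point of
$H\setminus\bigcup_lZ_l$. Here we use that $I$ is generated by closed sets.

For a finite nonempty $a\subseteq H$ and large $l$, the points of $a$ lie in
members of $\cL_{l+1}$ that come from pairwise disjoint sets. So for each $j$,
the set $a$ is a transversal of one of the countably many boxes in $\cD_j$
provided by Lemma~\ref{lem:prod}. Choose $K'\subseteq H$ in $\cP$ such that all
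members of all these boxes are relatively clopen in $K'$, and intersect the
boxes with $K'$.
\end{proof}

We get the following special case of a theorem of Sabok and Zapletal \cite{SZ}.

\begin{Cor}\label{cor:min}
If $x\in B_0$ is $P_I$-generic and $y\in W[x]\setminus W$ is a real, then $x$
is the image of $y$ under a partial continuous function coded in $W$.
\end{Cor}

\begin{proof}
We have $y=f(x)$ for an old $f$ that is continuous on some $K\in\cP$ containing
$x$ and is constant on no positive subset of $K$. The boxes whose members have
pairwise disjoint images under $f$ are dense in $K$. By Lemma~\ref{lem:mg}, $f$
is injective on densely many $K'\subseteq K$, and $x$ lies in one of them.
\end{proof}

\section{Only Sacks reals}\label{sec:only}

We now prove Theorem~\ref{thm:only}. Fix $G$, $W$, $I$ and $x$ as there. Since
$V[G]$ has the Sacks property over $V$, the model $W[x]$ has it over $W$. So
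$x$ lies in a set $B_0$ as in the last section. From the iteration we extract a
countable object, and the rest of the proof takes place in $W$.

\begin{Def}
A \emph{task} is a pair $(X,\cF)$, where $X\in\cP$ and $\cF\subseteq\cP$ is a
countable family of proper subsets of $X$ such that every nonempty relatively
open subset of $X$ contains a member of $\cF$. A \emph{scheme} for $K\in\cP$
consists of a \emph{root} $X_0\subseteq K$ in $\cP$ and a countable set
$\Sigma$ of tasks, such that the following holds:
\begin{quote}
Let $\cS\subseteq\cP$ be countable and contain $X_0$. Assume that
$\cS\cap\cF\ne\emptyset$ whenever $X\in\cS$ and $(X,\cF)\in\Sigma$. If a compact
set $L$ contains all points that lie in infinitely many members of $\cS$, then
$L$ is positive.
\end{quote}
\end{Def}

\begin{Lem}\label{lem:scheme}
Every $K\in\cP$ containing $x$ has a scheme in $W$.
\end{Lem}

\begin{proof}
Set $\delta=\lambda(x)$. We first show that there is $\beta_0<\delta$ such that
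all $V[G_\beta]$ with $\beta_0\le\beta<\delta$ have the same reals as $W$.

Every real $y\in W$ has $\lambda(y)<\delta$, since otherwise
$x\in V[y]\subseteq W$ by \eqref{eq:deg}. Conversely, let $\lambda(y)<\delta$.
Then $y\in V[x]\subseteq W[x]$. If $y\notin W$, then $x=f(y)$ for some $f$
coded in $W$, by Corollary~\ref{cor:min}. Both $f$ and $y$ appear before
$\delta$, a contradiction. So the reals of $W$ are exactly those appearing
before $\delta$. Every countable set of ordinals in $V[G]$ is covered by a
countable set from $V$. Hence any countably many reals of $W$ lie in a set that
is countable in $W$, and this set is coded by one real of $W$. Since $\delta$
has cofinality $\omega$, the required $\beta_0$ exists.

Having a scheme is a statement about reals, so it suffices to find one in
$V[G_{\beta_0}]$. We rename this model $V$ and consider the rest of the
iteration. Let $0=\delta_0<\delta_1<\cdots$ be cofinal in $\delta$. Let $p_0$
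force that no reals are added before $\delta$, that $x\in K$, and that $x$
avoids all closed sets in $I$ that are coded in $V$.

For $p\le p_0$ in $P_\delta/G_{\delta_n}$, let $X_n(p)$ be the closed set of
those $y$ such that each initial segment of $y$ is forced to be an initial
segment of $x$ by some extension of $p$ in this quotient. This set is coded by
a real of $V[G_{\delta_n}]$, and so it is coded in $V$. The condition $p$
forces $x\in X_n(p)$. Each nonempty relatively clopen subset of $X_n(p)$ is
forced to contain $x$ by some condition, so it is positive. Thus
$X_n(p)\in\cP$ and $X_n(p)\subseteq K$.

Fix $N\prec H(\chi)$. Let the root be $X_0(p_0)$, and let $\Sigma$ be the set
of all tasks in $N$. Given $\cS$ and $L$ as in the definition, we use
Fact~\ref{fact:steer} to choose the $p_n$ so that $X_n(p_n)\in\cS$.

Work in $V[G_{\delta_n}]$ and set $X=X_n(p_n)$. Call $X'\subsetneq X$
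\emph{available} if, for some $r\le p_n$ in the quotient, $r\rest\delta_{n+1}$
forces $X_{n+1}(r)=X'$. Every nonempty relatively open subset of $X$ contains
an available set: first force $x$ into a smaller relatively clopen set, and
then strengthen the restriction to $\delta_{n+1}$ to decide $X_{n+1}(r)$. So
there is a task $(X,\cF)\in N[G_{\delta_n}]$ such that all members of $\cF$ are
available. This task is coded by a real, so it lies in
$N[G_{\delta_n}]\cap V=N$. Hence there is $X'\in\cS\cap\cF$. By elementarity,
its availability is witnessed by some $r\in N$. Set $p_{n+1}=r$.

Some condition forces that all $p_n$ are in $G_\delta$. Then $x$ lies in all
the sets $X_n(p_n)$, which are distinct members of $\cS$. A compact set coded
in $V$ contains the intersection of a decreasing sequence of such sets as soon
as the corresponding statement about all sequences from $\cS$ holds in $V$,
since that statement is coanalytic. So this condition forces $x\in L$, and
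therefore $L$ is positive.
\end{proof}

The sets in $\cP$ that have no scheme form a downward closed family. So by
genericity, $x$ lies in a member of $\cP$ all of whose subsets in $\cP$ have
schemes. Replacing $B_0$ by this set, we may assume that every member of $\cP$
has a scheme.

\begin{Lem}\label{lem:ramsey}
Every $K\in\cP$ has a subset $K_2\in\cP$ all of whose perfect subsets are
positive.
\end{Lem}

\begin{proof}
{\em Step 1: Two ways to decide boxes.}
Let $w\in\omega^{<\omega}$. A box \emph{refutes} $w$ if its union is not in
$\cA_w$. It is \emph{$w$-good} if no shrinking of it refutes $w$. The boxes
with one of these two properties are dense. Apply Lemma~\ref{lem:mg} to these
families, for all $w$, to get $K_1\subseteq K$. Call a finite nonempty
$a\subseteq K_1$ \emph{$w$-good} if some box around $a$ in $K_1$ is $w$-good.
Then all transversals of that box are $w$-good. If $a$ is not $w$-good, then
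some box around $a$ in $K_1$ refutes $w$.

A box inside $K_1$ \emph{catches} $w$ if, whenever we choose a perfect subset
of each member, the union of these subsets contains a finite set that is
$w^\frown j$-good for some $j$. A box \emph{misses} $w$ if no shrinking of it
catches $w$. Again the boxes with one of these two properties are dense. Apply
Lemma~\ref{lem:mg} once more to get $K_2\subseteq K_1$.

{\em Step 2: Boxes that miss $w$.}
Let $\bB$ be a box inside $K_2$ that misses $w$. We claim:
\begin{enumerate}
\item[(a)] Given $X\in\bB$, we can replace $X$ by two disjoint relatively
clopen subsets, and each other member by a relatively clopen subset, so that
the new box misses $w$.
\item[(b)] Given $j$, we can replace the members of $\bB$ by relatively clopen
subsets so that the new box refutes $w^\frown j$.
\end{enumerate}

For (a), choose perfect sets $L_Y\subseteq Y$ for $Y\in\bB$ witnessing that
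$\bB$ does not catch $w$. Let $a$ consist of two points of $L_X$ and one point
of each other $L_Y$. Some box $\bU$ around $a$ in $K_2$ catches or misses $w$.
It cannot catch $w$, as we see by intersecting its members with the
corresponding sets $L_Y$. So it misses $w$. Now intersect each member of $\bU$
with the member of $\bB$ that contains the same point of $a$.

For (b), let $a$ be a transversal of $\bB$. Suppose that $a$ is
$w^\frown j$-good. Intersecting $\bB$ with a $w^\frown j$-good box around $a$,
we get a shrinking of $\bB$ all of whose transversals are $w^\frown j$-good.
This shrinking catches $w$, which is impossible. So some box around $a$ in
$K_1$ refutes $w^\frown j$, and we intersect $\bB$ with it.

{\em Step 3: No $w$-good box inside $K_2$ misses $w$.}
Suppose that $\bB$ is a counterexample. Fix a scheme for each of its members.
We construct boxes $\bB_n$ that miss $w$ and have decreasing unions. Each
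member of $\bB_n$ carries a \emph{label} from $\cP$ and is a relatively clopen
subset of its label. The box $\bB_0$ consists of the roots of the schemes, each
labeled by itself.

At step $n$, a bookkeeping gives us a member $Y\in\bB_n$ with label $X$, and a
task $(X,\cF)$ from one of our schemes. Apply (a) to $Y$. One of the two new
pieces keeps the label $X$. The other one contains some $X'\in\cF$. Replace it
by $X'$, labeled by itself. All other members keep their labels. Then apply (b)
with $j=n$ to get $\bB_{n+1}$. (If there is no task to treat, only apply (b).)
We arrange that every task of every label is eventually treated.

Set $L=\bigcap_n\bigcup\bB_n$. Since $\bB_{j+1}$ refutes $w^\frown j$, we have
$L\notin\cA_{w^\frown j}$ for all $j$. So $L\notin\cA_w$. On the other hand,
the label introduced at step $n$ is a subset of $\bigcup\bB_n$. So every point
that lies in infinitely many labels belongs to $L$. For $Y\in\bB$, the labels
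contained in $Y$ form a family $\cS$ as in the definition of the scheme for
$Y$. Hence $L\cap Y$ is positive. So some shrinking of $\bB$ is inside $L$, and
it refutes $w$. This contradicts that $\bB$ is $w$-good.

{\em Step 4: Perfect subsets of $K_2$.}
Let $L\subseteq K_2$ be perfect, and let $a\subseteq L$ be $w$-good. Some box
around $a$ in $K_2$ catches or misses $w$. By intersecting it with a $w$-good
box around $a$, we may assume that it is $w$-good. By Step~3 it catches $w$.
Its members meet $L$ in perfect sets, so $L$ contains a $w^\frown j$-good set
for some $j$.

Every singleton is $\emptyset$-good. So there is $b\in\omega^\omega$ such that
$L$ contains a $(b\rest n)$-good set $a_n$ for each $n$. Let $E_n$ be the union
of a $(b\rest n)$-good box around $a_n$ whose members have diameter at most
$2^{-n}$. Then $E_n\in\cA_{b\rest n}$, and $L$ is positive by
Lemma~\ref{lem:limit}.
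\end{proof}

By genericity, $x$ lies in such a set $K_2$. A Borel subset of $K_2$ is either
countable, and then it is in $I$, or it contains a perfect set, and then it is
positive. So below $K_2$ the perfect sets are dense in $P_I$, and $x$ is a
Sacks real over $W$. This proves Theorem~\ref{thm:only}.

\section{The quotient forcing}\label{sec:quot}

We return to the block $R$ of Section~\ref{sec:one}, which is equivalent to
$S*P'$. Unlike the iterands, $P'$ need not be proper.

\begin{Lem}
Assume CH. Then $S$ forces that $P'$ is not proper.
\end{Lem}

\begin{proof}
Let $A$ be a dense subset of $R_1=\tilde P*Q_0$ of size $\aleph_1$. The
recursion in Lemma~\ref{lem:new} gives, in $V[G_0]$, Borel functions
$h_\delta:2^\omega\to2^\delta$ such that $h_\delta(s)=\eta_0\rest\delta$ and
$h_\delta(y)\subseteq h_{\delta'}(y)$ for $\delta<\delta'<\omega_1$.

Fix $T\in S$. For some $\delta$, the set
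$\{y\in[T]:h_\delta(y)=\eta_0\rest\delta\}$ is meager in $[T]$. Otherwise all
these sets would be comeager in one nonempty relatively clopen subset of $[T]$,
and this would define $\eta_0$ in $V[G_0]$. The meager set is coded in $V$. So
the following set is open dense in $A$:
\[
D_T=\{b\in A:\ b\Vdash s\notin[T]\setminus Z
\text{ for some old $Z$ that is meager in $[T]$}\}.
\]

Fix a continuous chain $(N_\xi)_{\xi<\omega_1}$ of countable elementary
submodels of a well-ordered $H(\theta)$ that covers $A$ and $S$, with
$(N_\xi)_{\xi\le\zeta}\in N_{\zeta+1}$. For each $a\in A\cap N_\xi$, take the
least $b\le a$ in $\bigcap_{T\in S\cap N_\xi}D_T$. It exists, as $A$ adds no
$\omega$-sequences. Let $E_\xi$ be the countable set of these $b$. Say that $T$
\emph{kills} $\xi$ if all members of $E_\xi$ force $s\notin[T]$. If
$T\in N_\xi$ and $\xi\le\zeta$, then some subtree of $T$ in $N_{\zeta+1}$ kills
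all ordinals in $[\xi,\zeta]$: it just has to avoid countably many meager sets.

Suppose that $T\in S$ forces that $P'$ is proper, and let $N\prec H(\chi)$
contain all of the above. We build a fusion below $T$. At step $i$ we have
finitely many trees in $N_{\xi_i}$ with disjoint bodies, where $\xi_i\in N$. We
select one of them and replace it by two subtrees in $N$ whose bodies are
disjoint and lie in one set $O_i$ of diameter at most $2^{-i}$. Choose
$\zeta\ge\xi_i$ in $N$ such that both are in $N_\zeta$. Shrink all the other
trees within $N_{\zeta+1}$ so that they kill $[\xi_i,\zeta]$, and set
$\xi_{i+1}=\zeta+1$. We proceed in rounds. In round $n$ each tree present at
its start is selected once, and its two replacements are taken from the $n$-th
open dense subset of $S$ in $N$. We also arrange
$\sup_i\xi_i=N\cap\omega_1$. The fusion $T^*$ is an $N$-generic condition.

Let $s\in[T^*]$ be generic. Force with $P'$ below an $N[s]$-generic condition.
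The resulting filter $G\subseteq R$ is $N$-generic, and
$g=G_1\cap A\cap N$ is in $V$. For each $i$, the set
$\bigcup_{\xi\ge\xi_i}E_\xi$ is dense and belongs to $N$. So for infinitely
many $i$, the set $g$ meets some $E_\xi$ with $\xi_i\le\xi<\xi_{i+1}$. For each
such $i$ we have $s\in O_i$, since the other trees kill $\xi$. Thus $g$
determines $s$, and $s\in V$. This is a contradiction.
\end{proof}

The proof only uses that the first two iterands together have density
$\aleph_1$ and add no $\omega$-sequences, and that $\eta_0$ is decoded from the
Sacks real by Borel functions given by the first iterand. So it applies to the
iteration of \cite[Section~4]{KS} as well. We do not know whether some other
NNR iteration has a proper quotient over its Sacks real.

\begin{thebibliography}{99}

\bibitem{Ab} U.~Abraham, \emph{Proper forcing}, in: Handbook of Set Theory,
Springer, 2010, 333--394.

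\bibitem{BJ} T.~Bartoszy\'nski and H.~Judah, \emph{Set Theory: On the Structure
of the Real Line}, A~K~Peters, 1995.

\bibitem{DJ} K.~Devlin and H.~Johnsbr\aa ten, \emph{The Souslin Problem},
Lecture Notes in Mathematics 405, Springer, 1974.

\bibitem{GP} F.~Galvin and K.~Prikry, \emph{Borel sets and Ramsey's theorem},
J.~Symbolic Logic 38 (1973), 193--198.

\bibitem{GK} M.~Goldstern and J.~Kellner, \emph{New reals: can live with them,
can live without them}, Math. Logic Quart. 52 (2006), 115--124.

\bibitem{Ka} V.~Kanovei, \emph{On non-wellfounded iterations of the perfect set
forcing}, J.~Symbolic Logic 64 (1999), 551--574.

\bibitem{Ke} A.~Kechris, \emph{Classical Descriptive Set Theory}, Springer,
1995.

\bibitem{KS} J.~Kellner and S.~Shelah, \emph{A Sacks real out of nowhere},
J.~Symbolic Logic 75 (2010), 51--76.

\bibitem{Mi} A.~Miller, \emph{Mapping a set of reals onto the reals},
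J.~Symbolic Logic 48 (1983), 575--584.

\bibitem{SZ} M.~Sabok and J.~Zapletal, \emph{Forcing properties of ideals of
closed sets}, J.~Symbolic Logic 76 (2011), 1075--1095.

\bibitem{Sh} S.~Shelah, \emph{Proper and Improper Forcing}, second edition,
Springer, 1998.

\bibitem{So} S.~Solecki, \emph{Covering analytic sets by families of closed
sets}, J.~Symbolic Logic 59 (1994), 1022--1031.

\bibitem{Za} J.~Zapletal, \emph{Forcing Idealized}, Cambridge University Press,
2008.

\end{thebibliography}
\end{document}
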